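\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}

\newcommand{\dff}{\stackrel{\scriptscriptstyle\triangle}{=}}
\newcommand{\bbe}{\mathbb{E}}
\newcommand{\snr}{{\sf SNR}}
\newcommand{\inr}{{\sf INR}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bbf}{\boldsymbol{f}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newenvironment{proof}{\noindent{\it Proof: }}{\hfill\rule{1.5ex}{1.5ex}\par\medskip}

\begin{document}

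\title{Optimality of Linear Precoding for Robust Multi-cell\\ Downlink Transmission with Many Interferers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\allowdisplaybreaks

\begin{abstract}
Robust designs for multi-cell downlinks use linear precoders and let the users treat interference as noise. We compare this architecture with the capacity region, over all codes, when every channel is constant and is known to the base stations only to lie in a ball. For single-user cells we show that linear precoding over blocks of symbols is optimal up to a {\em vanishing} gap per user once the interference is shared among many base stations, however strong it is in total. If each interfering link has interference-to-noise ratio at most $\eta$ and the total is at most $\inr$, every user loses $O(\eta^{1/8}\log^2(e+\inr))$ nats. This holds even with exact channel knowledge. If the interfering links have a fixed relative uncertainty and each is one of at least $\mu$ comparable links, they may be arbitrarily far above the noise floor, and the average loss is $O(\mu^{-1/13}\log^2(e+\snr))$ nats. The second statement is false without uncertainty. As a consequence we obtain the many-user limit of the sum capacity per user of the symmetric Gaussian interference channel, at every signal power and total interference power. For multi-user cells with weak interfering links and exact channel knowledge, dirty-paper coding within each cell is optimal in the same sense. The main tool is an entropic central limit theorem for arbitrary codewords whose error per dimension does not depend on the block length.
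\end{abstract}

\section{Introduction}
\label{sec:intro}

Base stations that share a frequency band are limited by the interference they cause to one another's users, and the channel estimates on which they coordinate are never exact. The standard response is robust linear precoding, in which the beams are optimized for the worst channel consistent with the estimates and each user decodes only its own message. Tajer, Prasad and Wang \cite{TPW} developed this approach for multi-cell networks whose channels are constant and lie in known balls. They also showed that the worst-case signal-to-interference-plus-noise ratio of beamforming saturates as the power grows, and argued that robust optimization at finite power is what remains useful. Their argument concerns beamformers. It leaves open how far the whole architecture is from capacity.

With {\em exact} channel state information (CSI), treating interference as noise achieves the sum capacity in the noisy-interference regime \cite{SKC,MK,AV}. That regime restricts the {\em total} interference. In a symmetric network with signal power $S$ and total interference power $\inr$, for example, the condition of \cite{SKC} reads $4\,\inr(1+\inr)^2\le S$. Under a condition on the strongest links, treating interference as noise is also within a gap of order $\log M$ bits per user of the capacity region of $M$ cells \cite{GNAJ,GJ}. Outside such regimes it can be very poor, because lattice codes make the sum of any number of interferers decodable \cite{SJVJ,OEN}.

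With {\em imperfect} CSI, the known answers depend on the uncertainty model. Interference alignment survives any finite generic set of possible channels \cite{GJW}. Its degrees-of-freedom gain disappears if the channel sequence has a bounded joint density over time \cite{DJ1,DJ2}. The latter assumption excludes constant channels, and both kinds of results determine only the leading term at high power.

In this paper we determine the capacity region up to a vanishing gap per user when the interference comes from many base stations. For single-user cells, it is achieved by linear precoding with single-user decoding in two regimes. The first is that every interfering link is well below the noise floor (Theorem \ref{th:weak}). The second is that the interfering links, of any strength, are uncertain and come in large groups of comparable size (Theorem \ref{th:robust}). Neither regime requires the total interference to be small relative to the signal or the noise. We know of no earlier vanishing-gap characterization in either regime. Theorem \ref{th:multi} treats multi-user cells.

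One would expect a central limit theorem to be responsible, but the usual ones do not apply. The block length tends to infinity before the number of interferers does, and the base stations choose the distributions of the summands. Indeed, restricting multi-letter capacity formulas to Gaussian inputs is lossy in general \cite{CV}. Entropic limit theorems \cite{Barron} with good dependence on the dimension assume a Poincar\'e inequality, log-concavity or boundedness \cite{CFP,EMZ}, and give no useful bound for general codebooks. We prove a version that needs only second moments, after a small amount of side information has been revealed. Its proof is a projection argument of the kind used for Fisher information inequalities \cite{MB}. The new ingredient is that all summands reuse small, weakly correlated portions of the same receiver noise. Revealing cheap side information to regularize a distribution is the idea of pinning and stochastic localization \cite{Montanari,Eldan} and of entropy increment arguments \cite{Tao}. We also use Lindeberg's replacement method and a variant of the Wasserstein continuity of entropy due to Polyanskiy and Wu \cite{PW}.

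Sections \ref{sec:model} and \ref{sec:statement} give the model and the problem. Section \ref{sec:gauss} develops the Gaussian approximation. Weak links are treated in Section \ref{sec:weak} and uncertain links of arbitrary strength in Section \ref{sec:high}. Section \ref{sec:sym} evaluates the results for the symmetric network, and Section \ref{sec:conclusions} concludes.

\section{Transmission Model}
\label{sec:model}

There are $M$ cells. Base station (BS) B$_m$ has $N$ antennas and sends independent messages to $K$ single-antenna users U$^k_m$. The BSs do not share messages. User U$^k_m$ receives
\begin{equation}
y^k_m(t)=\sum_{j=1}^M\bh^k_{m,j}\,\bx_j(t)+z^k_m(t),\qquad t=1,\dots,n,
\end{equation}
where the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The channels $\bh^k_{m,j}\in\mathbb{C}^{1\times N}$ are constant over the codeword and known to the user. The BSs know only that
\begin{equation}\label{eq:ball}
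\|\bh^k_{m,j}-\tilde\bh^k_{m,j}\|\le\epsilon^k_{m,j}.
\end{equation}
Zero radii correspond to exact CSI. We absorb the power budgets into the channels and radii, so that every codeword satisfies $\sum_t\|\bx_j(t)\|^2\le n$. For $K=1$ we omit the superscript $k$.

The largest power that B$_j$ can deliver to U$^k_m$ is $\eta^k_{m,j}\dff(\|\tilde\bh^k_{m,j}\|+\epsilon^k_{m,j})^2$. We set
\begin{equation}
\eta\dff\max_{k,\,m,\,j\ne m}\eta^k_{m,j},\qquad
\inr\dff\max_{k,m}\sum_{j\ne m}\eta^k_{m,j},\qquad
\snr\dff\max\Big\{1,\ \max_{k,m}\sum_{j}\eta^k_{m,j}\Big\}.
\end{equation}

We use real notation for blocks. Let $d\dff2n$, and let $X_j\in\mathbb{R}^{Nd}$ list the real and imaginary parts of the codeword of B$_j$, multiplied by $\sqrt2$. Then $\bbe\|X_j\|^2\le d$, and the noise, scaled in the same way, is $Z\sim\CN(0,\bI_d)$. A channel $\bh$ acts as a real $d\times Nd$ matrix $\bH$ with $\bH\bH^T=\|\bh\|^2\bI$. We write $\bh X_j$ for $\bH X_j$. For an $Nd\times Nd$ covariance matrix $\Gamma$ define
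\begin{equation}
\Gamma[\bh]\dff\bH\Gamma\bH^T,\qquad \Gamma^\sharp\dff\sum_{\bbf\in\CF}\Gamma[\bbf],
\end{equation}
where $\CF$ consists of the $N$ coordinate vectors and their multiples by $\sqrt{-1}$. The set $\CF$ is an orthonormal basis of $\mathbb{C}^{1\times N}$ over the reals. Hence, if $\be$ is uniform on $\pm\CF$,
\begin{equation}\label{eq:sharp}
\Gamma[\bh]\preceq\|\bh\|^2\,\Gamma^\sharp,\qquad \bbe\,\Gamma[\be]=\frac{\Gamma^\sharp}{2N},\qquad \tr\Gamma^\sharp=2\tr\Gamma .
\end{equation}

Logarithms are natural, $h(\cdot)$ is differential entropy, and $D(\cdot\|\cdot)$ is relative entropy. For matrices, $\|\cdot\|$ is the operator norm. The letter $c$ and the notation $O(\cdot)$ involve only absolute constants.

\section{Problem Statement}
\label{sec:statement}

A rate tuple is achievable if some sequence of codes has average error probability tending to zero uniformly over \eqref{eq:ball}. The {\em robust capacity region} $\CC$ is the closure of the set of achievable tuples. Encoders and decoders are unrestricted.

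Let $K=1$. Suppose that B$_j$ applies a linear precoder to blocks of $n$ Gaussian symbols, producing covariance $\Gamma_j$ with $\tr\Gamma_j\le d$. A user that treats interference as noise obtains the rate
\begin{equation}\label{eq:rate}
r_m(\bh,\Gamma)\dff\frac1d\log\det\Big(\bI+\Big(\bI+\sum_{j\ne m}\Gamma_j[\bh_{m,j}]\Big)^{-1}\Gamma_m[\bh_{m,m}]\Big).
\end{equation}
The {\em robust linear region} $\CL$ is the closure of the set of tuples with $0\le R_m\le\min_{\bh}r_m(\bh,\Gamma)$ for all $m$, for some $n$ and $\{\Gamma_j\}$. The minimum is over \eqref{eq:ball}. Random coding for compound Gaussian channels \cite{RV} gives $\CL\subseteq\CC$. For $n=1$ and one complex beam per cell, $\min_{\bh}r_m$ is exactly the worst-case rate optimized in \cite{TPW}. The region $\CL$ also includes time sharing and precoding across symbols.

For $K>1$ and exact CSI, we define $\CD$ in the same way, with dirty-paper coding inside each cell. That is, $n$ times the rates of cell $m$ must lie in the dirty-paper region of the Gaussian vector broadcast channel with input covariance at most $\Gamma_m$ and noise covariance $\bI+\sum_{j\ne m}\Gamma_j[\bh^k_{m,j}]$ at user $k$. Dirty-paper coding produces Gaussian inputs, so $\CD\subseteq\CC$.

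The problem is to bound the distance from $\CC$ to $\CL$, or to $\CD$.

\section{Gaussian Approximation of the Interference}
\label{sec:gauss}

Fix a code with uniform messages. By {\em side information} we mean variables $O_j$, each generated from $X_j$ and private randomness, so that the pairs $(X_j,O_j)$ are independent. Put
\begin{equation}\label{eq:Gamma}
O\dff(O_1,\dots,O_M),\qquad \bar X_j\dff X_j-\bbe[X_j|O_j],\qquad \Gamma_j\dff\bbe\,\bar X_j\bar X_j^T .
\end{equation}
Since $\tr\Gamma_j\le d$, these matrices define a linear scheme. This is the scheme we compare with the given code.

For a random vector $T$, a variable $O$, and independent noise $W\sim\CN(0,\Sigma)$, define the {\em deficiency}
\begin{equation}
\delta(T|O;\Sigma)\dff\tfrac12\log\det(\bI+\Sigma^{-1}B)-I(T;T+W|O),\qquad B\dff\bbe\Cov(T|O).
\end{equation}
It equals the expected relative entropy of the conditional law of $T-\bbe[T|O]+W$ given $O$ from $\CN(0,B+\Sigma)$. It is unchanged by an invertible linear map applied to both $T$ and $W$.

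Let $K=1$ and fix a user $m$ and its direct channel. Let its cross channels be chosen from their balls, possibly at random, through a variable $H$ independent of $(X,O)$ and the noise. Write $T=\sum_{j\ne m}\bh_{m,j}\bar X_j$ and $\Theta=\bbe\,TT^T$, and let $Y_m$ be the received block. Fano's inequality holds for every channel, so
\begin{align}
nR_m-o(n)&\le I(X_m;Y_m|H)\le I(X_m;O_m)+h(Y_m|O,H)-h(T+Z|O,H)\nonumber\\
&\le I(X_m;O_m)+\tfrac12\log\det\big(\bI+(\bI+\Theta)^{-1}\Gamma_m[\bh_{m,m}]\big)+\delta(T|O,H;\bI).\label{eq:fano}
\end{align}
The last step bounds $h(Y_m|O,H)$ by a Gaussian entropy. For deterministic channels the middle term is $nr_m(\bh,\Gamma)$. It therefore suffices to find side information that carries little information and makes the deficiency small.

The first lemma is the central limit theorem. It says that a sum has small deficiency if a noisy observation of each summand explains little of that summand's variance.

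\begin{lemma}\label{lem:clt}
Let $(T_j,O_j)$ be finitely many independent pairs, where the $T_j$ have a common dimension and finite second moments. Let $\rho,p\in(0,1]$. Let $Z_j\sim\CN(0,\bI)$ and $\chi_j\sim{\rm Bernoulli}(p)$ be independent of each other and of the pairs, and set
\[
D_j\dff\bbe\Cov(T_j|O_j)-\bbe\Cov(T_j|O_j,T_j+\sqrt\rho Z_j).
\]
Then, for any positive definite matrices $C_j$,
\begin{equation}\label{eq:clt}
\delta\Big(\sum_j\chi_jT_j\,\Big|\,O,\chi;\bI\Big)\le\frac p2\Big(\max_j\|C_j\|+\rho^2p\,\Big\|\sum_jC_j\Big\|\Big)\sum_j\tr(C_j^{-1}D_j).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix \ref{app:clt}.
\end{proof}

We take $p=1$ unless stated otherwise. The next lemma lets us replace one part of the interference by Gaussian noise in the presence of another part. It is a variant of \cite{PW} in which the power enters only logarithmically.

\begin{lemma}\label{lem:replace}
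Let $A$ and $B$ be random vectors in $\mathbb{R}^d$, let $O$ be any variable, and let $G\sim\CN(0,Q)$, $Q\succ0$, be independent of $(A,O)$. If $\bbe\,D(P_{B|A,O}\|P_G)\le\Delta$ and $\bbe[A^TQ^{-1}A]\le xd$, then
\[
\big|h(A+B|O)-h(A+G|O)\big|\le\Delta+\sqrt{2\Delta d\,(1+\log(1+x))}.
\]
\end{lemma}
\begin{proof}
See Appendix \ref{app:replace}.
\end{proof}

The third lemma supplies side information after which any further reduction of the covariances is expensive.

\begin{lemma}\label{lem:reg}
Let $\CJ$ be a set of BSs, let $\lambda,\tau\in(0,1]$, and let $\Pi$ be either the identity map or the map $\Gamma\mapsto\Gamma^\sharp$. There is side information $\{O_j\}_{j\in\CJ}$ with the following properties, where
$\bar\Gamma\dff\tau\bI+|\CJ|^{-1}\sum_{j\in\CJ}\Pi(\Gamma_j)$.
\begin{enumerate}
\item[(a)] $\Gamma_j\preceq\lambda^{-1}\bI$ for each $j$, and $\sum_{j\in\CJ}I(X_j;O_j)\le|\CJ|\,\lambda Nd\,(2+\log(1+2/\tau))$.
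\item[(b)] Let each $O_j'$ be generated from $(X_j,O_j)$ and private randomness, and put $\Delta_j\dff\Gamma_j-\bbe\Cov(X_j|O_j,O_j')$. Then
\[
\lambda\sum_{j\in\CJ}\tr\big(\bar\Gamma^{-1}\Pi(\Delta_j)\big)\le\sum_{j\in\CJ}I(X_j;O_j'|O_j)+\frac1{10M}.
\]
\item[(c)] If $\Pi(\Gamma)=\Gamma^\sharp$, then $\Gamma_j^\sharp\preceq(2N/\lambda)\bar\Gamma$ for each $j\in\CJ$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:reg}.
\end{proof}

\section{Capacity with Weak Interfering Links}
\label{sec:weak}

In this section the radii are arbitrary and may be zero. For a sufficiently large absolute constant $c$, define
\begin{equation}\label{eq:theta}
\theta\dff\min\Big\{(\eta\,\inr^3)^{1/4},\ \ cN\eta^{1/8}\log^2(e+\inr)\Big\}.
\end{equation}

\begin{lemma}\label{lem:weak}
For every code there is side information such that $I(X_j;O_j)\le\theta n$ for every $j$, and
$\delta\big(\sum_{j\ne m}\bh^k_{m,j}\bar X_j\,\big|\,O;\bI\big)\le\theta n$
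for every user and all channels satisfying \eqref{eq:ball}.
\end{lemma}
\begin{proof}
See Appendix \ref{app:weak}.
\end{proof}

\subsection{Single-user Cells ($K=1$)}

\begin{theorem}\label{th:weak}
If $(R_m)_m\in\CC$, then $\big((R_m-2\theta)^+\big)_m\in\CL$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:weak} and \eqref{eq:fano} give $R_m\le r_m(\bh,\Gamma)+2\theta+o(1)$ for all $m$, uniformly in $\bh$. The matrices $\Gamma_j$ do not depend on $m$ or $\bh$, and $\CL$ is closed.
\end{proof}

The gap holds for each user separately. It does not depend on the number of cells or on the direct links. By the second term of \eqref{eq:theta}, it vanishes as $\eta\to0$ even if the total interference grows like $\exp(\eta^{-1/17})$.

\subsection{Multi-user Cells ($K>1$)}

With several users per cell, a BS can benefit from nonlinear coding among its own users. The next theorem shows that nothing more is needed.

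\begin{theorem}\label{th:multi}
Assume exact CSI and let $\gamma\dff4\theta+4\sqrt{\theta(1+\log(1+\snr))}$. If $(R^k_m)_{k,m}\in\CC$, then $\big((R^k_m-\gamma)^+\big)_{k,m}\in\CD$.
\end{theorem}
\begin{proof}
See Appendix \ref{app:multi}.
\end{proof}

\section{High $\snr$ Analysis: Uncertain Links of Arbitrary Strength}
\label{sec:high}

When the interfering links rise above the noise floor, lattice codes can make their sum far from Gaussian. We now show that channel uncertainty removes this possibility. Let $K=1$, $\mu\ge2$ and $b\ge1$. We call the network {\em $(\mu,b)$-diffuse} if the BSs can be partitioned into clusters of at least $\mu$ members such that, for every user $m$ and all $j,j'\ne m$ in a common cluster,
\begin{equation}\label{eq:diffuse}
\|\tilde\bh_{m,j}\|\le b\,\epsilon_{m,j}\qquad\mbox{and}\qquad\epsilon_{m,j}\le b\,\epsilon_{m,j'}.
\end{equation}
Thus each interfering link has relative uncertainty at least $1/b$, and the links from one cluster to a given user have comparable radii. The clusters serve only to state this condition and do not cooperate. The direct links are unrestricted and may be known exactly. Condition \eqref{eq:diffuse} is preserved when all powers are scaled together.

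\begin{theorem}\label{th:robust}
In a $(\mu,b)$-diffuse network, for every $(R_m)_m\in\CC$ there is $(R_m')_m\in\CL$ with $R_m'\le R_m$ for all $m$ and
\begin{equation}\label{eq:robust}
\frac1M\sum_{m=1}^M(R_m-R_m')\le c\,N^4b^6\,\frac{\log^2(e+\snr)}{\mu^{1/13}}.
\end{equation}
\end{theorem}
\begin{proof}
See Appendix \ref{app:robust}.
\end{proof}

A number of comparable interferers that is polylogarithmic in the power therefore suffices. In the proof, a small part of each error ball is spent on random perturbations at geometrically increasing scales. Each scale is weak compared with the noise built up by the smaller scales, and so behaves like Gaussian noise. The accumulated noise is finally large enough to make every interfering link weak.

The average in \eqref{eq:robust} cannot be replaced by a maximum. If all but two BSs are silent, the two remaining users can decode and cancel very strong interference, whatever the value of $\mu$.

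\section{The Symmetric Network}
\label{sec:sym}

Let $N=K=1$. Let every direct estimate equal $a$, with radius $\epsilon_0$, where $0\le\epsilon_0<a$. Let every cross estimate equal $g\ge0$, with radius $\epsilon\ge0$. The worst-case signal power is $S\dff(a-\epsilon_0)^2$, and $\eta=(g+\epsilon)^2$, $\inr=(M-1)\eta$. Let $C_{\rm sum}$ be the largest sum rate in $\CC$.

\begin{coro}\label{cor:sym}
We have
\begin{equation}\label{eq:sym}
0\le\frac{C_{\rm sum}}M-\log\Big(1+\frac{S}{1+\inr}\Big)\le\frac{\log(1+\inr)}M+2\theta,
\end{equation}
where $\theta\le\inr/(M-1)^{1/4}$. If $g\le b\epsilon$ with $b\ge1$, then $2\theta$ may be replaced by $cb^6M^{-1/13}\log^2(e+\snr)$.
\end{coro}
\begin{proof}
The lower bound follows from $n=1$ and $\Gamma_j=\bI$. For the upper bound, take any $\{\Gamma_j\}$, with average $\Gamma_{\rm av}$, and evaluate \eqref{eq:rate} at the real channels $a-\epsilon_0$ and $g+\epsilon$. By concavity,
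\[
\frac1M\sum_m\log\det\Big(\bI+S\Gamma_m+\eta\sum_{j\ne m}\Gamma_j\Big)\le\log\det\big(\bI+(S+\inr)\Gamma_{\rm av}\big).
\]
The set function $\CJ\mapsto\log\det(\bI+\eta\sum_{j\in\CJ}\Gamma_j)$ is submodular, so
\[
\frac1M\sum_m\log\det\Big(\bI+\eta\sum_{j\ne m}\Gamma_j\Big)\ge\Big(1-\frac1M\Big)\log\det(\bI+\inr\,\Gamma_{\rm av}).
\]
The function $p\mapsto\log(1+Sp/(1+\inr\,p))$ is concave and increasing, and the eigenvalues of $\Gamma_{\rm av}$ have mean at most one. Hence every point of $\CL$ satisfies
\begin{equation}\label{eq:symL}
\frac1M\sum_mR_m\le\log\Big(1+\frac S{1+\inr}\Big)+\frac{\log(1+\inr)}M .
\end{equation}
Now apply Theorem \ref{th:weak}, or Theorem \ref{th:robust} with a single cluster.
\end{proof}

For every fixed $S$ and $\inr$, the sum capacity per user thus converges to $\log(1+S/(1+\inr))$ as $M\to\infty$. With zero radii, this is a statement about the ordinary symmetric Gaussian interference channel, and it does not require the noisy-interference condition. The limit is achieved by the single-symbol transmission considered in \cite{TPW}.

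The same network shows that the hypotheses are needed. With exact CSI and $\eta\ge(1+S)^2$, lattice codes give every user the rate $\log(1+S)$, for every $M$ \cite{SJVJ}. Take $S=1$ and $\eta=4$. The capacity per user is then $\log2$, while \eqref{eq:symL} tends to zero. So Theorem \ref{th:weak} cannot have a vanishing gap at constant $\eta$, and Theorem \ref{th:robust} fails without uncertainty. By Corollary \ref{cor:sym}, any fixed $\epsilon>0$ makes the capacity per user of this network tend to zero.

\section{Conclusions}
\label{sec:conclusions}

We have shown that, when the interference at each user is shared among many base stations, no coding scheme improves on treating it as noise by more than a vanishing amount per user. Table \ref{table} summarizes the results.

\begin{table}[h]
\centering
{\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Cells & Interfering links & CSI & Scheme & Gap (nats)\\ \hline\hline
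$K=1$ & weak & any radii & linear & $2\theta$, each user\\
$K>1$ & weak & exact & dirty-paper & $\gamma$, each user\\
$K=1$ & any strength, diffuse & uncertain & linear & \eqref{eq:robust}, on average\\ \hline
\end{tabular}}
\caption{Summary of the results.}\label{table}
\end{table}

The results have three limitations. The exponents are not optimized, and the gaps are small only in very large networks. The regions $\CL$ and $\CD$ allow precoding across symbols, so outside the symmetric case we identify the optimal architecture but not a single-letter formula. Finally, we do not determine the capacity of multi-user cells with uncertain channels, or of networks with a few dominant interferers.

\appendix

\section{Proof of Lemma \ref{lem:clt}}
\label{app:clt}

Let $T=\sum_j\chi_jT_j$, $B_j=\bbe\Cov(T_j|O_j)$ and $B=p\sum_jB_j$. For $t\in(0,1]$ let $W\sim\CN(0,t^{-1}\bI)$ be independent noise, $Y=T+W$, and $\xi=T-\bbe[T|O,\chi,Y]$. The I-MMSE identity \cite{GSV} states that
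\begin{equation}\label{eq:immse}
I(T;T+Z|O,\chi)=\frac12\int_0^1\bbe\|\xi\|^2\,dt .
\end{equation}
We bound $\bbe\|\xi\|^2$ from below by constructing a vector that is orthogonal to all functions of $(O,\chi,Y)$.

{\em The test vector.} With independent standard Gaussian vectors $Z_j'$, put
\[
W_j=\rho W+\sqrt{\rho(1-\rho)/t}\;Z_j'.
\]
Then $W_j\sim\CN(0,\rho t^{-1}\bI)$, and $W-W_j$ is independent of $W_j$. The correlation coefficient between $W_j$ and $W$ is $\sqrt\rho$. Define
\[
\psi_j=\chi_j\big(T_j-\bbe[T_j|O_j,T_j+W_j]\big),\qquad\Psi=\sum_j\psi_j,\qquad E=\sum_j\Cov(\psi_j).
\]
Since $\rho/t\ge\rho$, we have $\Cov(\psi_j)=p(B_j-D_j(t))$ with $0\preceq D_j(t)\preceq D_j$.

On $\{\chi_j=1\}$, the triple $(O,\chi,Y)$ is a function of $(O_j,T_j+W_j)$ and of variables independent of $(T_j,O_j,W_j)$. These variables are $W-W_j$ and the $(T_i,O_i,\chi_i)$ with $i\ne j$. On $\{\chi_j=0\}$ we have $\psi_j=0$. Hence $\bbe[\Psi|O,\chi,Y]=0$. Moreover, $\psi_j$ is orthogonal to $W-W_j$ and to $T_j+W_j$, so
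\begin{equation}\label{eq:lin}
\bbe[\psi_jW^T]=\bbe[\psi_jW_j^T]=-\bbe[\psi_jT_j^T]=-\Cov(\psi_j).
\end{equation}
It follows that $\bbe[\xi\Psi^T]=\bbe[T\Psi^T]=-\bbe[W\Psi^T]=E$.

{\em Its covariance.} Let $u_j=\bbe[\psi_j|W_j]$. The vector $T_j-\bbe[T_j|O_j]$ has mean zero and is independent of $W_j$. Therefore
\[
u_j=-p\,\bbe\big[\,\bbe[T_j|O_j,T_j+W_j]-\bbe[T_j|O_j]\;\big|\;W_j\big],\qquad\Cov(u_j)\preceq p^2D_j .
\]
We have $\bbe[\psi_j|W]=\bbe[u_j|W]$. By Mehler's formula, this conditional expectation multiplies the Hermite component of $u_j$ of degree $i$ by $\rho^{i/2}$. The component of degree zero vanishes, and that of degree one is determined by \eqref{eq:lin}. Thus
\[
\bbe[\psi_j|W]=-t\Cov(\psi_j)W+v_j,\qquad\bbe[v_jW^T]=0,\qquad\Cov(v_j)\preceq\rho^2p^2D_j .
\]
Given $W$, the vectors $\psi_j$ are independent. With $V=\sum_jv_j$, we obtain
\[
\Cov(\Psi)\preceq E+tE^2+\Cov(V).
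\]
The Cauchy--Schwarz inequality gives $\|V\|^2\le\|\sum_jC_j\|\sum_jv_j^TC_j^{-1}v_j$. Hence
\begin{equation}\label{eq:V}
\bbe\|V\|^2\le\rho^2p^2\,\Big\|\sum_jC_j\Big\|\sum_j\tr(C_j^{-1}D_j).
\end{equation}

{\em Conclusion.} Let $A=(\bI+tE)^{-1}$, so that $\|A\|\le1$. Then
\begin{align*}
\bbe\|\xi\|^2&\ge2\,\bbe[\xi^TA\Psi]-\bbe\|A\Psi\|^2\ge\tr\big(E(\bI+tE)^{-1}\big)-\bbe\|V\|^2\\
&\ge\tr\big(B(\bI+tB)^{-1}\big)-\tr(B-E)-\bbe\|V\|^2 .
\end{align*}
The last step uses $E\preceq B$ and the fact that $x\mapsto x/(1+tx)$ is $1$-Lipschitz on $[0,\infty)$. Also
\[
\tr(B-E)\le p\sum_j\tr D_j\le p\max_j\|C_j\|\sum_j\tr(C_j^{-1}D_j).
\]
Since $\int_0^1\tr(B(\bI+tB)^{-1})\,dt=\log\det(\bI+B)$, substituting these bounds and \eqref{eq:V} into \eqref{eq:immse} proves \eqref{eq:clt}.

\section{Proof of Lemma \ref{lem:replace}}
\label{app:replace}

After a linear change of variables we may take $Q=\bI$. For each value of $O$ let
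\[
f(y)=-\log\bbe\big[e^{-\|y-A\|^2/2}\,\big|\,O\big]\ge0 .
\]
The Hessian of $f$ is $\bI$ minus a covariance matrix. Hence $0\le f(y-\nabla f(y))\le f(y)-\frac12\|\nabla f(y)\|^2$, and so $\sqrt{2f}$ is $1$-Lipschitz.

Talagrand's inequality \cite{Talagrand} states that a law $P$ can be coupled with $\CN(0,\bI)$ at mean squared distance at most $2D(P\|\CN(0,\bI))$. Applying it conditionally on $(A,O)$ gives a coupling with $\bbe\|B-G\|^2\le2\Delta$ in which $G$ is independent of $(A,O)$. With $F=\bbe f(A+G)$ and $F'=\bbe f(A+B)$, we get $|\sqrt{F'}-\sqrt F|\le\sqrt\Delta$. Thus
\[
-2\sqrt{\Delta F}\le F'-F\le2\sqrt{\Delta F}+\Delta .
\]
Now $h(A+G|O)=F+\frac d2\log2\pi$ and $h(A+B|O)=F'+\frac d2\log2\pi-\Delta'$. Here $\Delta'=\bbe\,D(P_{A+B|O}\|P_{A+G|O})$ lies in $[0,\Delta]$ by data processing. Finally, the Gaussian bound on $h(A+G)$ gives $F\le\frac d2(1+\log(1+x))$.

\section{Proof of Lemma \ref{lem:reg}}
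\label{app:reg}

Let $O_j^0=\sqrt\lambda X_j+Z_j$ with independent standard Gaussian $Z_j$. Then $I(X_j;O_j^0)\le\lambda d/2$. Any side information that includes $O_j^0$ has $\Gamma_j\preceq\lambda^{-1}\bI$, as the estimator $O_j^0/\sqrt\lambda$ shows. Among all such side information, choose one for which
\[
\Phi=\sum_{j\in\CJ}I(X_j;O_j)+\lambda|\CJ|\log\det(\bar\Gamma/\tau)\ \ge0
\]
is within $\lambda/(10M)$ of its infimum. The trace constraint gives $\log\det(\bar\Gamma/\tau)\le Nd\log(1+2/\tau)$ for any side information. Comparing with $\{O_j^0\}$ proves (a).

Adding $\{O_j'\}$ increases the first term of $\Phi$ by $\sum_jI(X_j;O_j'|O_j)$. By concavity of $\log\det$, it decreases the second term by at least $\lambda\sum_j\tr(\bar\Gamma^{-1}\Pi(\Delta_j))$. This proves (b).

For (c), fix $j$ and $\bbf\in\CF$, write $B=\Gamma_j[\bbf]$, and take $u$ with $u^TBu=1$. Apply (b) to the single observation $O_j'=u^T(\bbf\bar X_j)+z$, where $z\sim\CN(0,1)$. Its information is at most $\frac12\log2$, and linear estimation gives $\Delta_j[\bbf]\succeq\frac12Buu^TB$. Hence $\lambda\,u^TB\bar\Gamma^{-1}Bu\le\log2+\frac15<1$. This holds for all such $u$, so $B\preceq\bar\Gamma/\lambda$. Summing over $\bbf$ proves (c).

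\section{Proof of Lemma \ref{lem:weak}}
\label{app:weak}

We may assume $\eta>0$. We give one construction for each term of \eqref{eq:theta}. In both, the side information is chosen before the user and the channel. For a given user, write $\bh_j$ for its cross channels and $\eta_j=\|\bh_j\|^2$, omitting links with $\eta_j=0$.

{\em First term.} Put $\theta_1=(\eta\,\inr^3)^{1/4}$ and $s=2\theta_1$. Let $O_j=(s_j,\sqrt{s_j}X_j+Z_j)$, with $s_j$ uniform on $[0,s]$ and $Z_j$ standard Gaussian. Then $I(X_j;O_j)\le sd/4=\theta_1n$.

Let $\phi_j(u)$ be the minimum mean squared error of $X_j$ given $\sqrt uX_j+Z_j$. It is nonincreasing, with values in $[0,d]$. Apply Lemma \ref{lem:clt} with $T_j=\bh_j\bar X_j$, $C_j=\eta_j\bI$ and $\rho=\sqrt{\eta/\inr}$. Given $O_j$, the observation $T_j+\sqrt\rho Z_j'$ is a degraded version of an observation of $X_j$ at signal-to-noise ratio $\eta_j/\rho$. Such ratios add over independent observations, so
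\[
\tr D_j\le\frac{\eta_j}s\int_0^s\big(\phi_j(u)-\phi_j(u+\eta_j/\rho)\big)\,du\le\frac{\eta_j^2d}{\rho s}.
\]
The deficiency is therefore at most $\frac12(\eta+\rho^2\inr)\,\inr\,d/(\rho s)=\theta_1n$.

{\em Second term.} If $\eta>1$, empty side information suffices, since the deficiency is at most $n\log(1+\inr)$. Let $\eta\le1$. Apply Lemma \ref{lem:reg} to each BS separately, with $\Pi$ the identity, $\lambda=\eta^{1/7}$ and $\tau=1/(1+\inr)$. Part (a) gives the required bound on $I(X_j;O_j)$.

Let $\Theta=\sum_j\Gamma_j[\bh_j]$ and $F_j=(\Gamma_j+\tau\bI)[\bh_j]$. Then
\[
\Theta\preceq\frac{\inr}\lambda\bI,\qquad F_j\preceq\frac{2\eta}\lambda\bI,\qquad\sum_jF_j\preceq\bI+\Theta .
\]
Let $L=\lceil\log_2((1+\inr)/\lambda)\rceil$. Give the interferers independent labels $\ell_j\in\{0,\dots,L\}$, with probabilities $p_0=2^{-L}$ and $p_\ell=2^{\ell-1-L}$ for $\ell\ge1$. Define
\[
V_\ell=\sum_{j:\,\ell_j=\ell}\bh_j\bar X_j,\qquad\Sigma_\ell=\bI+\sum_{i<\ell}p_i\Theta .
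\]
Then $p_\ell(\bI+\Theta)\preceq2\Sigma_\ell$ for $0\le\ell\le L$.

Fix $\ell$ and apply Lemma \ref{lem:clt} with $\chi_j=1\{\ell_j=\ell\}$, $p=p_\ell$, $\rho^2=\eta/\lambda$, and
\[
T_j=\Sigma_\ell^{-1/2}\bh_j\bar X_j,\qquad C_j=\Sigma_\ell^{-1/2}F_j\Sigma_\ell^{-1/2}.
\]
We have $\|C_j\|\le2\rho^2$ and $p\|\sum_jC_j\|\le2$. Take $O_j'=T_j+\sqrt\rho Z_j'$ in Lemma \ref{lem:reg}(b). Its information is at most $\bbe\|T_j\|^2/(2\rho)$. Since $\bH^T(\bH Q\bH^T)^{-1}\bH\preceq Q^{-1}$ for $Q\succ0$, we have $\tr(C_j^{-1}D_j)\le\tr((\Gamma_j+\tau\bI)^{-1}\Delta_j)$. Therefore
\[
p\sum_j\tr(C_j^{-1}D_j)\le\frac1\lambda\Big(\frac{p\tr(\Sigma_\ell^{-1}\Theta)}{2\rho}+\frac1{10}\Big)\le\frac{2d}{\lambda\rho}.
\]
Lemma \ref{lem:clt} now bounds the deficiency of $V_\ell$, with noise covariance $\Sigma_\ell$, by $\Delta=4\rho d/\lambda=4\eta^{2/7}d$.

Let $W_\ell\sim\CN(0,\Sigma_\ell)$ be independent noise and $h_\ell=h(\sum_{i\ge\ell}V_i+W_\ell\,|\,O,\{\ell_j\})$. The deficiency of the total interference is $h_{L+1}-h_0$. Given $O$ and the labels, $A=\sum_{i>\ell}V_i$ is independent of $B=V_\ell+W_\ell$. Lemma \ref{lem:replace}, with $Q=\Sigma_{\ell+1}$ and $x=\inr$, gives
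\[
h_{\ell+1}-h_\ell=O\big(d\,\eta^{1/7}\log(e+\inr)\big).
\]
There are $L+1=O(\log(e+\inr)+\log(1/\eta))$ steps, and $\eta^{1/7}\log(e/\eta)=O(\eta^{1/8})$. This completes the proof.

\section{Proof of Theorem \ref{th:multi}}
\label{app:multi}

Use the side information of Lemma \ref{lem:weak} and fix a cell $m$. Let $w_k$ be the message and $Y_k$ the received block of its $k$th user. Let
\[
Y_k'=\bh^k_{m,m}\bar X_m+G_k,\qquad G_k\sim\CN\Big(0,\ \bI+\sum_{j\ne m}\Gamma_j[\bh^k_{m,j}]\Big),
\]
with $G_k$ independent of everything else. Fano's inequality gives $nR^k_m\le\theta n+I(w_k;Y_k|O)+o(n)$.

Apply Lemma \ref{lem:replace} with $A=\bh^k_{m,m}\bar X_m$, with $B$ the centered inter-cell interference plus noise, and with $\Delta=\theta n$ and $x=\snr$. Do this once conditioning on $O$ and once conditioning on $(O,w_k)$. The result is
\begin{equation}\label{eq:mu}
nR^k_m\le I(w_k;Y_k'|O_m)+3\theta n+4n\sqrt{\theta(1+\log(1+\snr))}+o(n).
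\end{equation}

Regard $\bar X_m\mapsto(Y_k')_k$ as a Gaussian vector broadcast channel. Its input has covariance $\Gamma_m$. We use Marton's inner bound \cite{EK}, with auxiliary variables $w_k$ and time-sharing variable $O_m$. It achieves the rates $I(w_k;Y_k'|O_m)-\tilde R_k$, for the users for which these are positive, whenever every set $\mathcal{S}$ of users satisfies
\[
\sum_{k\in\mathcal{S}}\tilde R_k\ge\sum_{k\in\mathcal{S}}H(w_k|O_m)-H(w_{\mathcal{S}}|O_m).
\]
The messages are independent, so the right side is at most $I(w_{\mathcal{S}};O_m)\le I(X_m;O_m)\le\theta n$. We may thus take $\tilde R_k=\theta n$.

The capacity region of a Gaussian vector broadcast channel under an input covariance constraint is its dirty-paper region \cite{WSS}. Hence the rates $(I(w_k;Y_k'|O_m)-\theta n)^+$ lie in that region. The same matrices $\{\Gamma_j\}$ serve all cells, and \eqref{eq:mu} proves the theorem.

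\section{Proof of Theorem \ref{th:robust}}
\label{app:robust}

Put
\[
\nu=2N,\qquad\beta=2\nu b^2,\qquad\Lambda=1+\log(2+2\snr),\qquad\lambda=\mu^{-1/10},\qquad\varphi=\mu^{-1/13}.
\]
Since $R_m\le\log(1+\snr)$, the theorem is trivial, for large $c$, unless $\varphi\le1/2$ and $\mu\ge2\nu/\lambda$. We assume both.

Apply Lemma \ref{lem:reg} to each cluster $\CJ$, with $\Pi(\Gamma)=\Gamma^\sharp$ and $\tau=1/\snr$. Denote the resulting matrix by $\bar\Gamma_{\CJ}$, and write $\bar\Gamma_j$ for the matrix of the cluster containing $j$. By part (a),
\begin{equation}\label{eq:cost}
\frac1{Mn}\sum_jI(X_j;O_j)=O(N\lambda\Lambda).
\end{equation}
Fix a user $m$ and channels $\bh^*=(\bh_j^*)_j$ in its balls. We will show that, uniformly in $\bh^*$,
\begin{equation}\label{eq:goal}
R_m\le r_m(\bh^*,\Gamma)+\frac{I(X_m;O_m)}n+O(N^4b^6\Lambda^2\varphi)+o(1).
\end{equation}
Together with \eqref{eq:cost} and the closedness of $\CL$, this proves the theorem. Below we drop the index $m$ from channels and radii. Sums over links exclude $j=m$ and the links with $\epsilon_j=0$, which vanish by \eqref{eq:diffuse}.

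{\em Step 1: No interferer dominates.} Let $\Omega=\nu^{-1}\sum_j\epsilon_j^2\Gamma_j^\sharp$ and $F_j=\epsilon_j^2\bar\Gamma_j$. By Lemma \ref{lem:reg}(a), $\Omega\preceq(\snr/\lambda)\bI$. Let $\epsilon_{\CJ}$ be the smallest radius in $\CJ\setminus\{m\}$. By Lemma \ref{lem:reg}(c) and $\mu\ge2\nu/\lambda$,
\[
\sum_{j\in\CJ\setminus\{m\}}\Gamma_j^\sharp\succeq|\CJ|\Big(\frac12\bar\Gamma_{\CJ}-\frac{\bI}{\sn r}\Big).
\]
Since $\sum_{\CJ}|\CJ|\epsilon_{\CJ}^2\le2\snr$, it follows that $\sum_{\CJ}|\CJ|\epsilon_{\CJ}^2\bar\Gamma_{\CJ}\preceq2\nu(\bI+\Omega)$. With \eqref{eq:diffuse} this yields
\begin{equation}\label{eq:dom}
\sum_jF_j\preceq\beta(\bI+\Omega),\qquad F_j\preceq\frac\beta\mu(\bI+\Omega).
\end{equation}

{\em Step 2: A deficiency bound at one scale.} Let $x>0$, $y\ge1$ and $\Sigma\succ0$ satisfy $x^2(\bI+\Omega)\preceq y\Sigma$. For each $j$ let $\bg_j=(\bg_j^1,\dots,\bg_j^q)$ be random channels with $\|\bg_j^i\|\le x\epsilon_j$. Assume that they are independent across $j$ and independent of $(X,O)$. We claim that
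\begin{equation}\label{eq:scale}
\delta\Big(\big(\textstyle\sum_j\bg_j^i\bar X_j\big)_{i\le q}\,\Big|\,O,\bg;\ \bI_q\otimes\Sigma\Big)\le\frac{\beta\nu y^2q^2d}{\lambda\sqrt\mu}.
\end{equation}
Apply Lemma \ref{lem:clt} with side information $(O_j,\bg_j)$, with $\rho=\mu^{-1/2}$, and with
\[
T_j=(\Sigma^{-1/2}\bg_j^i\bar X_j)_{i\le q},\qquad C_j=\bI_q\otimes x^2\Sigma^{-1/2}F_j\Sigma^{-1/2}.
\]
By \eqref{eq:dom}, $\|C_j\|\le\beta y/\mu$ and $\|\sum_jC_j\|\le\beta y$.

Take $O_j'=(\bg_j,T_j+\sqrt\rho Z_j')$, with $O_m'$ empty, and put $U_j=\bbe[\bar X_j|O_j,O_j']$. Then $\Delta_j=\bbe\,U_jU_j^T$, and $D_j$ is the covariance of $(\Sigma^{-1/2}\bg_j^iU_j)_i$. Expanding $\bg_j^i$ in the basis $\CF$ and using the Cauchy--Schwarz inequality gives
\[
\tr(C_j^{-1}D_j)\le q\tr(\bar\Gamma_j^{-1}\Delta_j^\sharp).
\]
By \eqref{eq:sharp}, $\sum_j\bbe\|T_j\|^2\le q\nu x^2\tr(\Sigma^{-1}\Omega)\le q\nu yd$. Summing Lemma \ref{lem:reg}(b) over the clusters, we get
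\[
\sum_j\tr(C_j^{-1}D_j)\le\frac q\lambda\Big(\frac{q\nu yd}{2\rho}+\frac1{10}\Big)\le\frac{q^2\nu yd\sqrt\mu}\lambda .
\]
Substituting in \eqref{eq:clt} proves \eqref{eq:scale}.

{\em Step 3: A random channel.} Let $\kappa=\varphi/(2\sqrt\nu)$, $L=\lceil\frac12\log_2(\snr/\lambda)\rceil$, and $\sigma_\ell=\kappa2^{\ell-L-1}$ for $0\le\ell\le L$. Let $\be_j$ and $\be_{j,\ell}$ be independent and uniform on $\pm\CF$. Keep the direct channel at $\bh_m^*$, and choose the cross channels independently as
\[
\bh_j=\bh_j^0+\sum_{\ell=0}^L\sigma_\ell\epsilon_j\be_{j,\ell},\qquad
\bh_j^0=\begin{cases}\tilde\bh_j+(1-\kappa)(\bh_j^*-\tilde\bh_j)&\mbox{with probability }1-\varphi,\\ \tilde\bh_j+(1-\kappa)\epsilon_j\be_j&\mbox{with probability }\varphi.\end{cases}
\]
Since $\sum_\ell\sigma_\ell<\kappa$, every realization satisfies \eqref{eq:ball}. Let $H$ collect all these random choices.

In the first case $\|\bh_j^0-\bh_j^*\|\le\kappa\epsilon_j$, so
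\[
\Gamma_j[\bh_j^0]\succeq(1-\varphi)\Gamma_j[\bh_j^*]-\varphi^{-1}\kappa^2\epsilon_j^2\Gamma_j^\sharp .
\]
In the second case the mean of $\Gamma_j[\bh_j^0]$ is at least $\epsilon_j^2\Gamma_j^\sharp/(4\nu)$. As $\kappa^2/\varphi=\varphi/(4\nu)$, the covariance of the interference $T=\sum_j\bh_j\bar X_j$ satisfies
\[
\Theta=\sum_j\bbe\,\Gamma_j[\bh_j^0]+\sum_\ell\sigma_\ell^2\,\Omega\succeq(1-\varphi)^2\sum_j\Gamma_j[\bh_j^*].
\]
Hence the middle term of \eqref{eq:fano} is at most $n\,r_m(\bh^*,\Gamma)+O(n\varphi)$. It remains to bound $\delta(T|O,H;\bI)$.

{\em Step 4: Replacing one scale at a time.} Write $T=\sum_{\ell=0}^{L+1}V_\ell$, where
\[
V_\ell=\sigma_\ell\sum_j\epsilon_j\be_{j,\ell}\bar X_j\quad(\ell\le L),\qquad V_{L+1}=\sum_j\bh_j^0\bar X_j .
\]
Let $\Sigma_\ell=\bI+\sum_{i<\ell}\sigma_i^2\Omega$, let $W_\ell\sim\CN(0,\Sigma_\ell)$ be independent noise, and put $h_\ell=h(\sum_{i\ge\ell}V_i+W_\ell\,|\,O,H)$. Then
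\begin{equation}\label{eq:tele}
\delta(T|O,H;\bI)=\sum_{\ell=0}^L(h_{\ell+1}-h_\ell)+\delta(V_{L+1}|O,H;\Sigma_{L+1}).
\end{equation}
For the last term, note that $\|\bh_j^0\|\le2b\epsilon_j$ and $\Sigma_{L+1}\succeq\bI+\kappa^2\Omega/4$. Thus \eqref{eq:scale} applies with $q=1$, $x=2b$ and $y=16b^2/\kappa^2$. It gives
\begin{equation}\label{eq:top}
\delta(V_{L+1}|O,H;\Sigma_{L+1})=O\big(N^4b^6\varphi^{-4}\mu^{-2/5}d\big)=O(N^4b^6\varphi d).
\end{equation}

Now fix $\ell\le L$. Split $W_\ell=W'+W''$ into independent halves with covariance $\Sigma_\ell/2$, and put
\[
A=\sum_{i>\ell}V_i+W'',\qquad B=V_\ell+W',\qquad Q=\Sigma_\ell/2+\sigma_\ell^2\Omega,\qquad G\sim\CN(0,Q).
\]
Then $h_\ell=h(A+B|O,H)$ and $h_{\ell+1}=h(A+G|O,H)$. Here $A$ and $B$ are dependent, because they involve the same codewords. To control this dependence, let $q=\lceil\mu^{1/5}\rceil$. Form $B^1=B,B^2,\dots,B^q$ from the same codewords, using independent copies of $\{\be_{j,\ell}\}_j$ and of $W'$. Let $H^+$ consist of $H$ and the new copies of $\{\be_{j,\ell}\}_j$, and let $\Delta=\bbe\,D(P_{B|A,O,H}\|P_G)$. Relative entropy from a product law is superadditive, so
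\begin{align}
q\Delta&\le\bbe\,D\big(P_{B^1\cdots B^q|A,O,H^+}\,\big\|\,P_G^{\otimes q}\big)\nonumber\\
&=\bbe\,D\big(P_{B^1\cdots B^q|O,H^+}\,\big\|\,P_G^{\otimes q}\big)+I(B^1\cdots B^q;A\,|\,O,H^+).\label{eq:copies}
\end{align}

The mutual information in \eqref{eq:copies} is at most $I(X;A|O,H)\le\frac d2\log(1+2\snr)\le d\Lambda/2$.

The copies of $\be_{j,\ell}$ are independent with mean zero, so $(B^1,\dots,B^q)$ has covariance $\bI_q\otimes Q$. The first term of \eqref{eq:copies} is therefore the deficiency in \eqref{eq:scale}, with $x=\sigma_\ell$ and $\Sigma=\Sigma_\ell/2$. We may take $y=8$ there. For $\ell\ge1$ this follows from $\Sigma_\ell\succeq\bI+\sigma_\ell^2\Omega/4$, and for $\ell=0$ from $\sigma_0^2\Omega\preceq\bI$. Consequently
\[
\Delta\le\frac{64\beta\nu qd}{\lambda\sqrt\mu}+\frac{d\Lambda}{2q}=O\big(\beta\nu\Lambda\,\mu^{-1/5}d\big).
\]
Since $Q\succeq\Sigma_\ell/2\succeq\bI/2$, we have $\bbe[A^TQ^{-1}A]\le(2\snr+1)d$. Lemma \ref{lem:replace} now gives
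\[
h_{\ell+1}-h_\ell=O\big(\beta\nu\Lambda\,\mu^{-1/10}d\big).
\]
There are $L+1=O(\Lambda+\log\mu)$ such terms in \eqref{eq:tele}, and $\mu^{-1/10}\log\mu=O(\varphi)$. Together with \eqref{eq:top}, this shows that $\delta(T|O,H;\bI)=O(N^4b^6\Lambda^2\varphi d)$. By \eqref{eq:fano} and Step 3, \eqref{eq:goal} follows.

{\small
\begin{thebibliography}{99}
\bibitem{TPW} A. Tajer, N. Prasad, and X. Wang, ``Robust linear precoder design for multi-cell downlink transmission,'' arXiv:1009.5146, 2010.
\bibitem{SKC} X. Shang, G. Kramer, and B. Chen, ``New outer bounds on the capacity region of Gaussian interference channels,'' in {\em Proc. IEEE ISIT}, 2008.
\bibitem{MK} A. S. Motahari and A. K. Khandani, ``Capacity bounds for the Gaussian interference channel,'' {\em IEEE Trans. Inf. Theory}, vol. 55, 2009.
\bibitem{AV} V. S. Annapureddy and V. V. Veeravalli, ``Gaussian interference networks: Sum capacity in the low-interference regime and new outer bounds on the capacity region,'' {\em IEEE Trans. Inf. Theory}, vol. 55, 2009.
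\bibitem{GNAJ} C. Geng, N. Naderializadeh, A. S. Avestimehr, and S. A. Jafar, ``On the optimality of treating interference as noise,'' {\em IEEE Trans. Inf. Theory}, vol. 61, 2015.
\bibitem{GJ} C. Geng and S. A. Jafar, ``On the optimality of treating interference as noise: Compound interference networks,'' {\em IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{SJVJ} S. Sridharan, A. Jafarian, S. Vishwanath, and S. A. Jafar, ``Capacity of symmetric $K$-user Gaussian very strong interference channels,'' in {\em Proc. IEEE GLOBECOM}, 2008.
\bibitem{OEN} O. Ordentlich, U. Erez, and B. Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' {\em IEEE Trans. Inf. Theory}, vol. 60, 2014.
\bibitem{GJW} T. Gou, S. A. Jafar, and C. Wang, ``On the degrees of freedom of finite state compound wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 57, 2011.
\bibitem{DJ1} A. G. Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' {\em IEEE Trans. Inf. Theory}, vol. 62, 2016.
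\bibitem{DJ2} A. G. Davoodi and S. A. Jafar, ``Generalized degrees of freedom of the symmetric $K$ user interference channel under finite precision CSIT,'' {\em IEEE Trans. Inf. Theory}, vol. 63, 2017.
\bibitem{CV} R. S. Cheng and S. Verd\'u, ``On limiting characterizations of memoryless multiuser capacity regions,'' {\em IEEE Trans. Inf. Theory}, vol. 39, 1993.
\bibitem{Barron} A. R. Barron, ``Entropy and the central limit theorem,'' {\em Ann. Probab.}, vol. 14, 1986.
\bibitem{CFP} T. A. Courtade, M. Fathi, and A. Pananjady, ``Existence of Stein kernels under a spectral gap, and discrepancy bounds,'' {\em Ann. Inst. H. Poincar\'e Probab. Statist.}, vol. 55, 2019.
\bibitem{EMZ} R. Eldan, D. Mikulincer, and A. Zhai, ``The CLT in high dimensions: Quantitative bounds via martingale embedding,'' {\em Ann. Probab.}, vol. 48, 2020.
\bibitem{MB} M. Madiman and A. R. Barron, ``Generalized entropy power inequalities and monotonicity properties of information,'' {\em IEEE Trans. Inf. Theory}, vol. 53, 2007.
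\bibitem{Montanari} A. Montanari, ``Estimating random variables from random sparse observations,'' {\em Eur. Trans. Telecommun.}, vol. 19, 2008.
\bibitem{Eldan} R. Eldan, ``Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation,'' {\em Probab. Theory Relat. Fields}, vol. 176, 2020.
\bibitem{Tao} T. Tao, ``Szemer\'edi's regularity lemma revisited,'' {\em Contrib. Discrete Math.}, vol. 1, 2006.
\bibitem{PW} Y. Polyanskiy and Y. Wu, ``Wasserstein continuity of entropy and outer bounds for interference channels,'' {\em IEEE Trans. Inf. Theory}, vol. 62, 2016.
\bibitem{RV} W. L. Root and P. P. Varaiya, ``Capacity of classes of Gaussian channels,'' {\em SIAM J. Appl. Math.}, vol. 16, 1968.
\bibitem{GSV} D. Guo, S. Shamai, and S. Verd\'u, ``Mutual information and minimum mean-square error in Gaussian channels,'' {\em IEEE Trans. Inf. Theory}, vol. 51, 2005.
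\bibitem{Talagrand} M. Talagrand, ``Transportation cost for Gaussian and other product measures,'' {\em Geom. Funct. Anal.}, vol. 6, 1996.
\bibitem{EK} A. El Gamal and Y.-H. Kim, {\em Network Information Theory}. Cambridge University Press, 2011.
\bibitem{WSS} H. Weingarten, Y. Steinberg, and S. Shamai, ``The capacity region of the Gaussian multiple-input multiple-output broadcast channel,'' {\em IEEE Trans. Inf. Theory}, vol. 52, 2006.
\end{thebibliography}}

\end{document}
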